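\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{\mathscr B}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Br}{\mathbb B}
\newcommand{\Sy}{\mathbb S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{step}{Step}

\begin{document}
\title[Homology of the tetrahedral Nichols algebra]
{A Kostant formula for the tetrahedral Nichols algebra and its relatives}
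\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the homology of a two-parameter family of finite Nichols
algebras in fusion categories. It is a sum over partitions, and the
homological degree is governed by the length function of an affine Weyl
group. The Poincar\'e series is an explicit product. Two members of the
family correspond to Nichols algebras over non-abelian groups: the
Fomin--Kirillov algebra of dimension $12$ and the tetrahedral algebra of
dimension $72$. We thus obtain all graded Betti numbers of the latter,
and an explanation of its defining relation of degree six.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Heckenberger and Vendramin \cite{HV} classified the finite-dimensional
Nichols algebras of rank at least two over non-abelian groups. Angiono,
Lentner and Sanmarco \cite{ALS} showed that the infinite families in this
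list are twists of foldings of Nichols algebras of Cartan type, which
makes the theory of quantum groups available for them. They ask whether
some variant of folding reaches the exceptional members of the list
\cite[Question 1]{ALS}.

The obstacle lies in two simple constituents that are not of diagonal
type. For $k\in\{2,3\}$ let $\F$ be the field with $k+1$ elements, and let
$\xi\in\F$ satisfy $\xi^2-\xi+1=0$. Let $V_k$ be the complex vector space
with basis $(x_a)_{a\in\F}$ and braiding
\begin{equation}\label{eq:rack}
c(x_a\ot x_b)=-x_{(1-\xi)a+\xi b}\ot x_a .
\end{equation}
Then $\toba(V_2)$ is the Fomin--Kirillov algebra of dimension $12$
\cite{FK,MS}, which is quadratic. The tetrahedral algebra $\toba(V_3)$ has
dimension $72$, with eight quadratic relations and one of degree six
\cite{Gr,AG}. \c Stefan and Vay \cite{SV} computed the cohomology of
$\toba(V_2)$. I know of no such computation for $\toba(V_3)$.

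\subsection{Goals and content}
For a connected graded algebra $A$ put
\[
P_A(y,t)=\sum_{i,n\ge0}\dim\Tor^A_{i,n}\;y^it^n ,
\]
where $\Tor$ has trivial coefficients, $i$ is the homological degree and
$n$ is the internal degree. We abbreviate $s=yt$.

\begin{theorem}\label{thm:tetra}
The tetrahedral Nichols algebra has Poincar\'e series
\[
P_{\toba(V_3)}(y,t)=
\frac{(1+s)^2(1+s+s^2)}{(1-s)(1-y^2t^6)(1-y^4t^6)} .
\]
\end{theorem}

This comes from a general formula. Let $k\ge2$, $\ell\ge 2k$ and
$q=e^{2\pi i/\ell}$. In \S\ref{sec:exterior} we semisimplify the quantum
exterior algebra of $k\times k$ matrices and obtain a Nichols algebra
$\toba(X_{k,\ell})$ in a product of two Verlinde categories. Dimensions
of objects are categorical dimensions.

\begin{theorem}\label{thm:general}
The Hilbert series of $\toba(X_{k,\ell})$ is
$\prod_{i,j=1}^k(1+q^{i-j}t)$, and
\[
P_{\toba(X_{k,\ell})}(y,t)=
\prod_{i,j=1}^k\frac1{1-q^{i-j}s}\;
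\prod_{a=1}^{k-1}\frac{1-s^\ell}{1-y^{\ell-2a}t^\ell}.
\]
\end{theorem}

The proof occupies \S\ref{sec:homology}, where Theorem \ref{thm:kostant}
determines each $\Tor_{i,n}$ as an object. In \S\ref{sec:racks} we compare
the braid group representations of $V_k$ with those of $X_{k,6}$. This
gives Theorem \ref{thm:tetra} for $k=3$, and the Betti numbers of
\cite{SV} for $k=2$.

Several ingredients are due to others. Quadratic algebras attached to two
Hecke operators were studied by Ph\`ung H\^o Hai \cite{Ha} for generic
parameters. The Hecke representations in \S\ref{sec:racks} are the Gaussian
and quaternionic ones of Goldschmidt and Jones, see \cite{GJ,Ro}. The
effect of semisimplification on a tilting resolution of a Weyl module
appears in work of Gruber \cite{Gu}. Semisimplification has been applied
to Nichols algebras before, see \cite{AAHLRV} and the references there.

These results are narrower in scope than the classification in
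\cite{ALS}. The Hilbert series of $\toba(V_2)$ and $\toba(V_3)$ were
known. We determine the homology but not the Yoneda product, and we do
not settle \cite[Question 1]{ALS} in rank two or three.

\section{Preliminaries}

\subsubsection*{Conventions}
The ground field is $\C$. We fix $k\ge 2$ and $\ell\ge2k$, and set
$\zeta=e^{\pi i/\ell}$, $q=\zeta^2$ and
$[m]=(\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$. The transpose of a
partition $\mu$ is $\mu'$. The braid group $\Br_n$ has generators
$\sigma_i$, and $\sigma_w$ is the positive lift of $w\in\Sy_n$.

\subsection{Nichols algebras and bar complexes}\label{subsec:bar}
Let $Y$ be an object of a tensor category with a Yang--Baxter operator.
Its Nichols algebra is $\toba(Y)=\bigoplus_nY^{\ot n}/\ker\Omega_n$, where
$\Omega_n=\sum_{w\in\Sy_n}\sigma_w$.

Let $M$ be any object with an action of $\Br_n$. For a composition
$\alpha$ of $n$ with Young subgroup $\Sy_\alpha$, put
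$\Omega_\alpha=\sum_{w\in\Sy_\alpha}\sigma_w$ and
$M_\alpha=M/\ker\Omega_\alpha$. If $\beta$ is coarser than $\alpha$, then
$\Omega_\beta$ is a left multiple of $\Omega_\alpha$, so there is a
canonical surjection $M_\alpha\to M_\beta$. We obtain a complex
\[
C_i(M)=\bigoplus_{\alpha\text{ with }i\text{ parts}}M_\alpha ,
\]
whose differential is the alternating sum of the maps that merge two
adjacent parts. The functor $C$ is additive. For $M=Y^{\ot n}$ it gives
the degree $n$ part of the reduced bar complex of $\toba(Y)$, so
\begin{equation}\label{eq:bar}
\Tor^{\toba(Y)}_{i,n}=H_i\,C(Y^{\ot n}).
\end{equation}

\subsection{Hecke algebras}
Let $\Hc_n$ be the quotient of $\C\Br_n$ by the relations
$(T_i-q)(T_i+1)=0$, where $T_i$ is the image of $\sigma_i$. It has the
automorphism $T_i\mapsto T_i^\#=-qT_i^{-1}$, and an anti-involution fixing
each $T_i$, which we use to form dual modules.

Suppose that all hook lengths of $\mu\vdash n$ are less than $\ell$. Then
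the Schur element $c_\mu$ is non-zero. The Specht module $S^\mu$ is simple,
projective and self-dual, its twist by $\#$ is $S^{\mu'}$, and its central
idempotent $e_\mu$ is the specialization of the generic one. Moreover
\begin{equation}\label{eq:schur}
\sum_{w\in\Sy_n}q^{-l(w)}\,T_w\,f\,T_{w^{-1}}=c_\mu\tr(f)\id,
\qquad f\in\End(S^\mu).
\end{equation}
See \cite[Chapters 7, 9, 10]{GP}.

A \emph{Markov trace} with parameter $z$ is a trace $\tau$ on $\Hc_n$ such
that $\tau(1)=1$ and $\tau(aT_j)=z\tau(a)$ for $j<n$ and $a\in\Hc_j$. It
is determined by $z$ \cite[\S5]{Jo}. In particular it is invariant under
the anti-involution.

\subsection{Tilting modules}
Consider finite-dimensional type $1$ modules over Lusztig's quantum group
$U_\zeta(\mathfrak{gl}_k)$. Let $\Delta(\mu)$ be the Weyl module of
highest weight $\mu$, and $E$ the vector representation. The standard
Hecke operator $T$ on $E\ot E$ has a symmetric matrix, with eigenvalue
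$q$ on the symmetric square and $-1$ on the exterior square. It makes
$E^{\ot n}$ an $\Hc_n$-module. For a dominant weight $\mu$ put
\[
d(\mu)=\prod_{i<j}\frac{[\mu_i-\mu_j+j-i]}{[j-i]},\qquad
\len(\mu)=\sum_{i<j}\Big\lfloor\frac{\mu_i-\mu_j+j-i}{\ell}\Big\rfloor .
\]
Call $\mu$ \emph{regular} if the integers $\mu_i-i$, $1\le i\le k$, are
distinct modulo $\ell$. The orbit of a regular $\mu$ under the dot action
of the affine Weyl group meets the alcove
$\{\lambda:\lambda_1-\lambda_k\le\ell-k\}$ in one weight $\bar\mu$, and
$d(\bar\mu)=|d(\mu)|$. We use the following standard facts.

\begin{enumerate}
\item[(T1)] Tilting modules are closed under tensor products. The quotient
by negligible morphisms is an additive monoidal functor $F$ to a semisimple
category $\Vc$. For $\lambda$ in the alcove, $\Delta(\lambda)$ is simple
and tilting, and $X_\lambda=F\Delta(\lambda)$ has dimension $d(\lambda)$.
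These are the simple objects of $\Vc$, and $F$ kills all other
indecomposable tilting modules \cite{AP}.

\item[(T2)] The map $\Hc_n\to\End_{U_\zeta}(E^{\ot n})$ is onto \cite{DPS}.
The normalized quantum trace is the Markov trace $\tau_k$ with parameter
$z_k=\zeta^{k+1}/[k]$, see \cite{Jo,We}. Hence
\begin{equation}\label{eq:D}
F(E)^{\ot n}\simeq\bigoplus_\lambda X_\lambda\ot D^\lambda ,
\end{equation}
where the $D^\lambda$ are the simple modules of
$\Hc_n/\operatorname{rad}\tau_k$. A minimal idempotent belonging to
$D^\lambda$ has trace $d(\lambda)/[k]^n$.

\item[(T3)] The bounded homotopy category of tilting modules is equivalent
to the bounded derived category of all modules \cite[\S1.5]{BBM}. So $F$
extends to a triangulated functor $RF$ on the latter, with values in
$D^b(\Vc)$. It satisfies $RF(M\ot Q)\simeq RF(M)\ot F(Q)$ for $Q$ tilting.

\item[(T4)] The linkage principle holds \cite{An}, and with it the
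translation principle, cf.\ \cite[II.7]{Ja}. In particular, let $\mu$ be
regular with $\len(\mu)>0$. Then there are a dominant $\nu$ in the orbit
of $\mu$ with $\len(\nu)=\len(\mu)-1$, and an exact sequence
\[
0\to\Delta(\mu)\to\Theta\to\Delta(\nu)\to0 ,
\]
where $\Theta$ is a direct summand of $\Delta(\pi)\ot Q$ for a non-regular
dominant $\pi$ and a tilting module $Q$.
\end{enumerate}

We also write $F$ and $RF$ for the corresponding functors for
$U_\zeta(\mathfrak{gl}_k)\ot U_\zeta(\mathfrak{gl}_k)$. They commute with
the external product $\boxtimes$.

\section{The quantum exterior algebra of matrices}\label{sec:exterior}

Let $U=E\boxtimes E$. Identify $U^{\ot n}$ with
$E^{\ot n}\boxtimes E^{\ot n}$, and let $\Br_n$ act by
\begin{equation}\label{eq:sigma}
\sigma_i=-T_i\ot T_i^{-1}=q^{-1}\,T_i\ot T_i^\# .
\end{equation}
Then $X=X_{k,\ell}:=F(U)\in\Vc\boxtimes\Vc$ inherits a Yang--Baxter
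operator. Put
\[
R=\ker(1+\sigma_1)\subset U\ot U,\qquad \Lambda=T(U)/(R),\qquad
K_n=\bigcap_{a+b=n-2}U^{\ot a}\ot R\ot U^{\ot b},
\]
with $K_0=\C$ and $K_1=U$.

\begin{lemma}\label{lem:koszul}
The algebra $\Lambda$ is Koszul, and $\dim\Lambda^n=\binom{k^2}{n}$. The
module $K_n$ has a filtration with one factor
$\Delta(\mu)\boxtimes\Delta(\mu)$ for each partition $\mu\vdash n$ with at
most $k$ parts.
\end{lemma}

\begin{proof}
We have $R=\ker(T\ot1-1\ot T)$. So $R^\perp$ is spanned by the FRT
relations, and the quadratic dual of $\Lambda$ is the algebra of quantum
$k\times k$ matrices. That algebra has a PBW basis on $k^2$ generators.
It is therefore Koszul with Hilbert series $(1-t)^{-k^2}$, which gives the
first assertion. Its component of degree $n$ is $K_n^*$. By the quantum
Cauchy formula \cite{HH}, valid for every value of the parameter, this
component is filtered by the modules
$\Delta(\mu)^*\boxtimes\Delta(\mu)^*$.
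\end{proof}

\begin{prop}\label{prop:split}
We have $\toba(U)=\Lambda$, and
\[
\Lambda^n\simeq\bigoplus_{\mu\vdash n,\ \mu\subset k\times k}
\Delta(\mu)\boxtimes\Delta(\mu').
\]
The kernel and the image of $\Omega_n$ are direct summands of the module
$U^{\ot n}$.
\end{prop}

\begin{proof}
Let $\mu\vdash n$ fit in a $k\times k$ square. Its hook lengths are at
most $2k-1<\ell$, and both $\mu$ and $\mu'$ lie in the alcove. The rank of
$e_\mu$ on each weight space of $E^{\ot n}$ equals its generic rank. So the
multiplicity module of $S^\mu$ has the character of the simple module
$\Delta(\mu)$, and $e_\mu E^{\ot n}\simeq\Delta(\mu)\ot S^\mu$. Hence
\[
N_\mu:=(e_\mu\ot e_{\mu'})U^{\ot n}\simeq
\big(\Delta(\mu)\boxtimes\Delta(\mu')\big)\ot(S^\mu\ot S^{\mu'}).
\]
By \eqref{eq:sigma}, the $\Br_n$-module $S^\mu\ot S^{\mu'}$ is
$\End(S^\mu)$ with $\sigma_if=q^{-1}T_ifT_i$. By \eqref{eq:schur},
$\Omega_n$ has rank one on it. Thus
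$\Omega_nN_\mu\simeq\Delta(\mu)\boxtimes\Delta(\mu')$.

By the dual Cauchy identity, these images have total dimension
$\binom{k^2}n$. On the other hand $\Omega_n$ factors through $\Lambda^n$,
which has the same dimension. So $\Lambda^n\simeq\Omega_nU^{\ot n}$, and
$\Omega_n$ vanishes on the complement of $\bigoplus_\mu N_\mu$ cut out by
the central idempotents. The module $\bigoplus_\mu N_\mu$ is semisimple,
which gives the last assertion.
\end{proof}

\begin{coro}\label{cor:commute}
The complex $C(U^{\ot n})$ consists of tilting modules, and
$F\,C(U^{\ot n})\simeq C(X^{\ot n})$. The Hilbert series of $\toba(X)$ is
$\prod_{i,j=1}^k(1+q^{i-j}t)$.
\end{coro}

\begin{proof}
Each $\Omega_\alpha$ is a tensor product of maps $\Omega_m$. By
Proposition \ref{prop:split} it is a split epimorphism followed by a split
monomorphism. The additive functor $F$ preserves such factorizations,
which proves the first assertion. In particular
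$\toba^n(X)\simeq\bigoplus_\mu X_\mu\boxtimes X_{\mu'}$. Now $d(\mu)$ is
the value of the Schur polynomial of $\mu$ at
$(\zeta^{k-1},\zeta^{k-3},\dots,\zeta^{1-k})$, so the dual Cauchy identity
gives the Hilbert series.
\end{proof}

\section{Homology}\label{sec:homology}

The algebra $\toba(X)$ is not Koszul, although $\Lambda$ is. The reason is
that $K_n$ need not be tilting.

\begin{lemma}\label{lem:weyl}
If $\mu$ is not regular, then $RF\Delta(\mu)=0$. If $\mu$ is regular, then
$RF\Delta(\mu)$ is $X_{\bar\mu}$ placed in cohomological degree
$\len(\mu)$.
\end{lemma}

\begin{proof}
If $\mu$ is not regular, its linkage class misses the alcove. Then
$\Delta(\mu)$ has a resolution by tilting modules that are all killed by
$F$. For regular $\mu$ we use induction on $\len(\mu)$; the case of length
zero is (T1). In the sequence of (T4) we have $RF\Theta=0$, by the first
assertion and (T3). Hence $RF\Delta(\mu)\simeq RF\Delta(\nu)[-1]$.
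\end{proof}

\begin{theorem}\label{thm:kostant}
For all $i,n\ge0$,
\[
\Tor^{\toba(X)}_{i,n}\simeq\bigoplus_\mu X_{\bar\mu}\boxtimes X_{\bar\mu},
\]
where $\mu$ runs over the regular partitions of $n$ with at most $k$ parts
such that $i=n-2\len(\mu)$.
\end{theorem}

\begin{proof}
Let $n\ge1$. Since $\Lambda=\toba(U)$ is Koszul, the sequence
\[
0\to K_n\to C_n(U^{\ot n})\to\dots\to C_1(U^{\ot n})\to0
\]
is exact. By Corollary \ref{cor:commute} it is a tilting resolution of
$K_n$. The same corollary and \eqref{eq:bar} give
$\Tor^{\toba(X)}_{i,n}\simeq H^{n-i}RF(K_n)$.

Now use the filtration of Lemma \ref{lem:koszul}. By Lemma \ref{lem:weyl},
the factor $\Delta(\mu)\boxtimes\Delta(\mu)$ is sent to zero if $\mu$ is
not regular, and otherwise to $X_{\bar\mu}\boxtimes X_{\bar\mu}$ in degree
$2\len(\mu)$. All these degrees are even. So every connecting map in the
long exact sequences of the filtration vanishes, and the claim follows
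because $\Vc\boxtimes\Vc$ is semisimple.
\end{proof}

To sum this formula we need a form of Bott's identity. For integers $a,b$
put $w(a,b)=b-a$ if $b\ge a$, and $w(a,b)=a-b-1$ otherwise. For
$m\in\mathbb N_0^k$ put $L(m)=\sum_{i<j}w(m_i,m_j)$ and $|m|=\sum_im_i$.

\begin{lemma}\label{lem:bott}
$\displaystyle\sum_{m\in\mathbb N_0^k}u^{|m|}x^{L(m)}
=\prod_{a=0}^{k-1}\frac1{1-ux^a}$.
\end{lemma}

\begin{proof}
Call the left side $G_k(u)$, with $G_0=1$. Since $w(a,b)=w(b,a-1)$, the map
$m\mapsto(m_2,\dots,m_k,m_1-1)$ preserves $L$. So the terms with $m_1>0$
add up to $uG_k(u)$. If $m_1=0$, then $L(m)=|m|+L(m_2,\dots,m_k)$, so these
terms add up to $G_{k-1}(ux)$. Thus $(1-u)G_k(u)=G_{k-1}(ux)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The Hilbert series was found in Corollary \ref{cor:commute}. A partition
$\mu$ with at most $k$ parts is determined by the set of non-negative
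integers $\mu_j+k-j$. It is regular exactly when this set can be written
as $\{\rho_i+\ell m_i\}$, with $0\le\rho_1<\dots<\rho_k<\ell$ and
$m\in\mathbb N_0^k$. In that case $\len(\mu)=L(m)$. If $\kappa$ is the
partition with the same $\rho_i$ and with $m=0$, then
$|\mu|=|\kappa|+\ell|m|$ and $d(\mu)^2=d(\kappa)^2$.

Apply Theorem \ref{thm:kostant} and Lemma \ref{lem:bott}, with $u=s^\ell$
and $x=y^{-2}$. We get
\[
P_{\toba(X)}(y,t)=N(s)\prod_{a=0}^{k-1}\frac1{1-y^{-2a}s^\ell},
\qquad N(s)=\sum_\kappa d(\kappa)^2s^{|\kappa|}.
\]
The Euler characteristic of the bar complex shows that
$P_{\toba(X)}(-1,t)$ is the inverse of the Hilbert series. Setting $y=-1$,
so that $s=-t$, we find
\[
N(s)=(1-s^\ell)^k\prod_{i,j}(1-q^{i-j}s)^{-1}.
\]
Substitution gives the stated formula.
\end{proof}

\begin{coro}\label{cor:relations}
If $\ell>2k$, then $\toba(X_{k,\ell})$ is quadratic. If $\ell=2k$, its
minimal relations of degree greater than two form one object of dimension
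one, in degree $\ell$.
\end{coro}

\begin{proof}
Read off the coefficient of $y^2$ in Theorem \ref{thm:general}. For
$a\le k-1$ we have $\ell-2a\ge2$, with equality only if $\ell=2k$ and
$a=k-1$.
\end{proof}

\section{The dihedral and tetrahedral racks}\label{sec:racks}

In this section $\ell=6$ and $k\in\{2,3\}$. Thus $q=e^{\pi i/3}$, and
\[
[k]^2=k+1=|\F|,\qquad z_2=i/\sqrt3,\qquad z_3=-1/(2q).
\]

\begin{prop}\label{prop:racks}
Let $\Br_n$ act on $D^\lambda\ot D^\mu$ by \eqref{eq:sigma}. Then, as
$\Br_n$-modules,
\[
V_k^{\ot n}\simeq\bigoplus_{\lambda,\mu}
(D^\lambda\ot D^\mu)^{\oplus d(\lambda)d(\mu)},
\]
where $\lambda$ and $\mu$ run over the weights that occur in \eqref{eq:D}.
\end{prop}

\begin{proof}
Let $a\mapsto\bar a$ be the identity of $\F_3$, respectively the Frobenius
map of $\F_4$. Then $\bar\xi=\xi^{-1}$ and $\xi^3=-1$. The space
$V_k^{\ot n}$ has the basis $(x_v)_{v\in\F^n}$. By \eqref{eq:rack} we have
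$\sigma_ix_v=-x_{s_iv}$, where
\[
s_iv=v+(v_{i+1}-v_i)r_i,\qquad r_i=\xi\epsilon_i-\epsilon_{i+1},
\]
and $(\epsilon_j)$ is the standard basis of $\F^n$. The vectors
$r_1,\dots,r_{n-1}$ form a basis of $W=\{v:\sum_j\xi^jv_j=0\}$.

\begin{step}
\emph{An invariant form.} Put $h(v,w)=\sum_{j,m}h_{jm}v_j\bar w_m$, where
\[
h_{jm}=\xi^{j-m+1}\ (j>m),\qquad h_{jj}=0,\qquad
h_{jm}=\xi^{j-m+2}\ (j<m).
\]
Direct substitution gives
\[
h(w,v)=-\overline{h(v,w)},\qquad h(v,r_i)=\xi(v_{i+1}-v_i),\qquad
h(r_i,r_i)=-\xi-\xi^2 .
\]
With $b=v_{i+1}-v_i$ and $b'=w_{i+1}-w_i$, it follows that
\[
h(s_iv,s_iw)-h(v,w)=b\,\overline{b'}\,(\xi-\xi^{-1}-\xi-\xi^2)=0 .
\]
The radical of $h$ meets $W$ trivially. Indeed, a vector $v$ in the
radical is orthogonal to all $r_i$, so $v=(a,\dots,a)$. If also $v\in W$,
then $0=h(v,\epsilon_1)=a\sum_{j>1}\xi^j=-a\xi$.
\end{step}

\begin{step}
\emph{A twisted group algebra.} Define an additive character $\chi$ of
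$\F$ by $\chi(a)=q^{-2a}$ if $k=2$, and by $\chi(a)=(-1)^{\Tr(\xi a)}$ if
$k=3$, where $\Tr\colon\F_4\to\F_2$ is the trace. Let $A$ be the algebra
with basis $(u_v)_{v\in\F^n}$ and product
\[
u_vu_w=\chi(h(v,w))\,u_{v+w}.
\]
It is a $C^*$-algebra in which the $u_v$ are unitary, and
$\tau(u_v)=\delta_{v,0}$ is a faithful positive trace. By Step 1, each
$s_i$ acts on $A$ as an algebra automorphism.

The group commutator of $u_v$ and $u_w$ is
$\chi\big(h(v,w)+\overline{h(v,w)}\big)$. So the center of $A$ is spanned
by the $u_v$ with $v$ in the radical of $h$. Let $A'$ be the span of the
$u_v$ with $v\in W$. By Step 1, the only elements of $A'$ that are central
in $A$ are the scalars. Furthermore
\begin{equation}\label{eq:bitrace}
\tr\big(A\to A,\ x\mapsto axb\big)=|\F|^n\tau(a)\tau(b),
\qquad a,b\in A'.
\end{equation}
To see this, take $a=u_v$ and $b=u_w^{-1}$. The trace vanishes unless
$v=w$. For $v=w$ it is the sum of the values of a character of $\F^n$,
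and this character is trivial only for $v=0$.
\end{step}

\begin{step}
\emph{Each $s_i$ is conjugation by a Hecke element.} Put
\[
G_i=|\F|^{1-n}\sum_{w\in\F^n}s_i(u_w)\,u_w^{-1}.
\]
Replacing $u_w$ by $u_vu_w$ only permutes the terms. Hence
$G_iu_v=s_i(u_v)G_i$. If $b=w_{i+1}-w_i$, then
$h(br_i,w)=-\xi^{-1}b\bar b$. Therefore
\[
G_i=\sum_{b\in\F}\chi(\xi^{-1}b\bar b)\,u_{br_i}.
\]

For $k=2$ this reads $G_i=1+q^2(u+u^{-1})$, where $u=u_{r_i}$ satisfies
$u^3=1$. So $G_i$ is normal, with eigenvalues $1+2q^2=i\sqrt3$ and
$1-q^2=\sqrt3\,e^{-\pi i/6}$.

For $k=3$ it reads $G_i=1+\sum_{b\ne0}u_{br_i}$. Here $h(r_i,r_i)=1$, so
the three unitaries $u_{br_i}$ have square $-1$ and anticommute. Thus
$G_i-1$ is skew-adjoint with square $-3$, and $G_i$ is normal with
eigenvalues $2q^{\pm1}$.

In both cases $T_i:=z_kG_i\in A'$ is unitary, satisfies
$(T_i-q)(T_i+1)=0$, and implements $s_i$ by conjugation. Also
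$\tau(T_i)=z_k\ne0$.
\end{step}

\begin{step}
\emph{The $T_i$ generate $\Hc_n/\operatorname{rad}\tau_k$.} The $s_i$
satisfy the braid relations, so by Step 2 the $T_i$ satisfy them up to
scalars. A braid relation that holds up to the scalar $\gamma$ says that
some $T_i$ is conjugate to some $\gamma T_j$. Applying $\tau$ gives
$\gamma=1$. We thus have a homomorphism $\Hc_n\to A'$.

Since the $r_i$ are linearly independent, $\tau$ pulls back to a Markov
trace with parameter $z_k$, that is, to $\tau_k$. The image of $\Hc_n$ is
a $*$-subalgebra of $A$, so $\tau$ is non-degenerate on it. Hence this
image is $\Hc_n/\operatorname{rad}\tau_k$.
\end{step}

\begin{step}
\emph{Conclusion.} The map $x_v\mapsto u_v$ identifies $V_k^{\ot n}$ with
$A$, where $\sigma_i$ acts by $x\mapsto-T_ixT_i^{-1}$. As a bimodule over
the semisimple algebra $\Hc_n/\operatorname{rad}\tau_k$, the algebra $A$
is a sum of copies of the $D^\lambda\ot(D^\mu)^*$. Let $p_\lambda$ and
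$p_\mu$ be corresponding minimal idempotents. By \eqref{eq:bitrace} and
(T2), the multiplicity is
\[
\dim p_\lambda Ap_\mu
=|\F|^n\,\frac{d(\lambda)d(\mu)}{[k]^{2n}}=d(\lambda)d(\mu).
\]
Finally, $\tau_k$ is invariant under the anti-involution. So duality
permutes the $D^\mu$ and preserves the numbers $d(\mu)$.
\end{step}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tetra}]
By \eqref{eq:D},
\[
X_{k,6}^{\ot n}\simeq\bigoplus_{\lambda,\mu}
(X_\lambda\boxtimes X_\mu)\ot(D^\lambda\ot D^\mu),
\]
and $X_\lambda\boxtimes X_\mu$ has dimension $d(\lambda)d(\mu)$. The functor
$C$ is additive, so \eqref{eq:bar} and Proposition \ref{prop:racks} give
\[
\dim\Tor^{\toba(V_k)}_{i,n}
=\sum_{\lambda,\mu}d(\lambda)d(\mu)\dim H_i\,C(D^\lambda\ot D^\mu)
=\dim\Tor^{\toba(X_{k,6})}_{i,n}.
\]
For $k=3$ we have
\[
\prod_{i,j}(1-q^{i-j}s)=(1-s)^3(1-s+s^2)^2(1+s+s^2).
\]
Since $1-s^6=(1-s)(1+s)(1-s+s^2)(1+s+s^2)$, Theorem \ref{thm:general}
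yields the formula.
\end{proof}

The coefficient of $y^2$ in Theorem \ref{thm:tetra} is $8t^2+t^6$, in
agreement with the known presentation. The sextic relation is the term
$\mu=(6)$ of Theorem \ref{thm:kostant}, which has length two; it occurs
because $\ell=2k$. For $k=2$ the same argument gives
\[
P_{\toba(V_2)}(y,t)=\frac{(1+s)(1+s+s^2)}{(1-s)(1-y^4t^6)},
\]
which agrees with \cite{SV}. There $\mu=(6)$ has length one and accounts
for the generator of cohomological degree four.

\section{Future directions}

\begin{question}
Theorem \ref{thm:general} is the Hilbert series of a polynomial extension
of the quadratic dual by $k-1$ variables of bidegrees $(\ell-2a,\ell)$. Is
the Yoneda algebra such an extension? For $V_2$ this is the theorem of
\cite{SV}.
\end{question}

\begin{question}
Can tilting resolutions compute the homology of the exceptional Nichols
algebras of rank two and three in \cite{HV} that contain $V_2$ or $V_3$?
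\end{question}

\begin{thebibliography}{AAHLRV}

\bibitem[An]{An} H.~H. Andersen, \emph{The strong linkage principle for
quantum groups at roots of 1}, J. Algebra \textbf{260} (2003).

\bibitem[AP]{AP} H.~H. Andersen, J. Paradowski, \emph{Fusion categories
arising from semisimple Lie algebras}, Comm. Math. Phys. \textbf{169}
(1995).

\bibitem[AAHLRV]{AAHLRV} N. Andruskiewitsch, I. Angiono, I. Heckenberger,
S. Lentner, C. Reiher, L. Vendramin, \emph{Higher Fomin--Kirillov algebras
are infinite-dimensional}, arXiv:2610.10144.

\bibitem[AG]{AG} N. Andruskiewitsch, M. Gra\~na, \emph{From racks to
pointed Hopf algebras}, Adv. Math. \textbf{178} (2003).

\bibitem[ALS]{ALS} I. Angiono, S. Lentner, G. Sanmarco, \emph{Pointed Hopf
algebras over non-abelian groups with non-simple standard braidings},
arXiv:2206.10726.

\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c,
\emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004).

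\bibitem[DPS]{DPS} J. Du, B. Parshall, L. Scott, \emph{Quantum Weyl
reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998).

\bibitem[FK]{FK} S. Fomin, A.~N. Kirillov, \emph{Quadratic algebras, Dunkl
elements, and Schubert calculus}, Progr. Math. \textbf{172} (1999).

\bibitem[GP]{GP} M. Geck, G. Pfeiffer, \emph{Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.

\bibitem[GJ]{GJ} D. Goldschmidt, V.~F.~R. Jones, \emph{Metaplectic link
invariants}, Geom. Dedicata \textbf{31} (1989).

\bibitem[Gr]{Gr} M. Gra\~na, \emph{On Nichols algebras of low dimension},
Contemp. Math. \textbf{267} (2000).

\bibitem[Gu]{Gu} J. Gruber, \emph{Generic direct summands of tensor
products for simple algebraic groups and quantum groups}, Ph.D. thesis,
EPFL, 2022.

\bibitem[Ha]{Ha} Ph\`ung H\^o Hai, \emph{Poincar\'e series of quantum
spaces associated to Hecke operators}, Acta Math. Vietnam. \textbf{24}
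(1999).

\bibitem[HH]{HH} M. Hashimoto, T. Hayashi, \emph{Quantum multilinear
algebra}, T\^ohoku Math. J. \textbf{44} (1992).

\bibitem[HV]{HV} I. Heckenberger, L. Vendramin, \emph{A classification of
Nichols algebras of semisimple Yetter--Drinfeld modules over non-abelian
groups}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[Ja]{Ja} J.~C. Jantzen, \emph{Representations of algebraic groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Jo]{Jo} V.~F.~R. Jones, \emph{Hecke algebra representations of
braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987).

\bibitem[MS]{MS} A. Milinski, H.-J. Schneider, \emph{Pointed indecomposable
Hopf algebras over Coxeter groups}, Contemp. Math. \textbf{267} (2000).

\bibitem[Ro]{Ro} E. Rowell, \emph{A quaternionic braid representation
(after Goldschmidt and Jones)}, Quantum Topol. \textbf{2} (2011).

\bibitem[\c SV]{SV} D. \c Stefan, C. Vay, \emph{The cohomology ring of the
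12-dimensional Fomin--Kirillov algebra}, Adv. Math. \textbf{291} (2016).

\bibitem[We]{We} H. Wenzl, \emph{Hecke algebras of type $A_n$ and
subfactors}, Invent. Math. \textbf{92} (1988).

\end{thebibliography}
\end{document}
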